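# A short proof of asymptotic normality of the desparsified LASSO for bounded orthonormal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoppe, Krahmer, Mayrink Verdun, Menzel and Rauhut proved that the desparsified LASSO is asymptotically normal for designs sampled from a bounded orthonormal system. Their proof imports a restricted isometry theorem, proved by generic chaining, and a theorem on the support size of LASSO minimizers. We give a short proof whose only quoted tool is the scalar Bernstein inequality. The key step minimizes a penalized log-sum-exp function over nested lattices and telescopes the minimum values. We recover the original remainder bound, with its explicit constants and failure probability, under the weaker hypothesis $n\gtrsim K^2s\log(2K^2s)\log(ep)$.

## 1. The theorem

Let $p\ge2$ and $K\ge1$. Let $x\in\mathbb C^p$ be a random vector with

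$$
\mathbb E\,\overline{x_j}x_k=\delta_{jk},\qquad \|x\|_\infty\le K. \tag{1}
$$

This is what one obtains by evaluating a bounded orthonormal system at a random point. Let $X$ have $n$ independent rows distributed as $x^T$, and put $\hat\Sigma=X^*X/n$. We observe

$$
y=X\beta+\varepsilon,\qquad \varepsilon\sim\mathcal{CN}(0,\sigma^2I_n),
$$

where $\varepsilon$ is independent of $X$ and $\beta$ has at most $s$ nonzero entries, $1\le s\le p$.

As in the proof in [1], the data are split into two halves and $n$ denotes the size of one half. Thus $(\tilde X,\tilde y)$ is an independent copy of $(X,y)$, and

$$
\hat\beta\in\operatorname*{argmin}_{z\in\mathbb C^p}\ \frac1{2n}\|\tilde y-\tilde Xz\|_2^2+\lambda\|z\|_1,
\qquad
\hat\beta^u=\hat\beta+\frac1nX^*(y-X\hat\beta).
$$

Any minimizer chosen measurably from $(\tilde X,\tilde y)$ is allowed. Put

$$
\lambda_0=\sigma\sqrt{K/n}\,\bigl(2+\sqrt{10\log p}\bigr).
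$$

**Theorem 1.** *There is an absolute constant $C_0$ such that the following holds. Suppose that $\lambda\ge2\lambda_0$ and*

$$
n\ge C_0K^2s\log(2K^2s)\log(ep). \tag{2}
$$

*Then $\sqrt n(\hat\beta^u-\beta)=W+R$, where $W=X^*\varepsilon/\sqrt n$ satisfies $W\mid X\sim\mathcal{CN}(0,\sigma^2\hat\Sigma)$. For $\eta\in(0,1)$ and $L=\log(4p/\eta)$,*

$$
\|R\|_\infty\le 8K\lambda\sqrt{sL}+\frac{3K^2\lambda sL}{\sqrt n} \tag{3}
$$

*with probability at least $1-\eta-p^{-2}-e^{-n/(288K^2s)}$.*

### Comparison with the original statement

The main theorem of [1], Theorem 4.2, takes $\delta\in(0,1)$ and $t=(36\frac{1+\delta}{1-\delta}+1)s$. Theorem 1 contains it, as follows.

*Sample size.* The hypothesis in [1] is $n\ge CK^2\delta^{-2}t\log(tK^2/\delta)\log(ep)$, with an unspecified absolute constant $C$. For $C=C_0$ it implies (2).

*Probability.* The failure probability in [1] is $\eta+p^{-2}+2e^{-\delta^2n/(tK^2)}$. Ours is smaller, because $\delta(1-\delta)\le\frac14$ and $\frac\delta{1+\delta}\le\frac12$ give $\delta^2/t\le1/(288s)$.

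*Remainder.* The bound in [1] is

$$
4C_\delta^\sigma\sqrt{\frac{K^3sL\log p}{n}}+\frac{8C_t^\sigma}{\sqrt{18}}\,\frac{K^{5/2}sL\sqrt{\log p}}{n}.
$$

Its constants are computed there for $\lambda=2\lambda_0$, and they satisfy $C_\delta^\sigma\ge8\sqrt{10}\,\sigma$ and $C_t^\sigma\ge16\sqrt{10}\,\sigma$. Since $2\lambda_0\le4\sigma\sqrt{10K\log p/n}$, inequality (3) implies this bound term by term.

Now take $\eta=p^{-2}$. Then $L\le5\log p$, and $K^2sL\le n$ by (2). So (3) with $\lambda=2\lambda_0$ also gives the last assertion of that theorem:

$$
\mathbb P\Bigl(\|R\|_\infty\ge312\,\sigma K^{3/2}\frac{\sqrt s\log p}{\sqrt n}\Bigr)\le2p^{-2}+e^{-\delta^2n/(tK^2)}.
$$

*Two conventions.* The proof in [1] uses two conventions that its theorem statement leaves implicit. Neither can be dropped.

- The constants grow with $\lambda/\lambda_0$. No bound is uniform in $\lambda$: for very large $\lambda$ we have $\hat\beta=0$ and $R=\sqrt n(\hat\Sigma-I)\beta$, which is unbounded in $\beta$.
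- The sample is split. The appendix shows that the statement is false for general bounded orthonormal systems without splitting. The proof of Theorem 1 does not use the appendix.

## 2. Previous work and what is new

The desparsified LASSO is due to Zhang and Zhang, to van de Geer, Bühlmann, Ritov and Dezeure, and to Javanmard and Montanari; see [2, 3]. For bounded designs, [2] needs $n\gg s^2\log^2p$. For Gaussian designs, [3] needs only $n\gg s\log^2p$, and it also gives a sample-splitting argument.

The only earlier proof I know of the theorem above is that of [1]. Besides Bernstein's inequality and standard LASSO estimates, it uses two substantial results:

1. The restricted isometry theorem of Brugiapaglia, Dirksen, Jung and Rauhut [4]. This builds on [5, 6, 7] and is proved by generic chaining.
2. Foucart's bound on the support size of a LASSO minimizer [8].

The first result requires the factor $\log^2(tK^2/\delta)$. The argument of [1] therefore needs a squared logarithm, as its abstract says, although its Theorem 4.2 is printed with a single one.

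Burstein, Iosevich and Krause [9] recently removed one logarithm from the restricted isometry bound. Their theorem concerns random subsets of the rows of a complex Hadamard matrix and has polynomial failure probability, so it does not cover our setting as stated. They develop the method further in [10]. Their key idea is that one entropy budget pays for approximation at all amplitude levels, and that idea also underlies Lemma 2 below. They implement it with an online predictor, records of its mistakes, a decoder, and a count of the records on a symmetrized sample.

**The new contribution is a short proof that includes the uniform estimate on the design.**

- Lemma 2 defines each approximation by one minimization over a lattice. This replaces the predictor, the records and the decoder.
- Proposition 3 derives a one-sided bound for every design satisfying (1) from one exponential moment. It needs no covering numbers, no bound on a Rademacher process, and no union bound over scales.
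- That bound holds for all vectors, sparse or not. Hence no upper isometry bound and no support-size theorem are needed.

The other ingredients are known. Level-set decompositions were used for this problem in [6, 7], and the ghost sample goes back to Vapnik and Chervonenkis. Telescoping penalized minima is in the spirit of van Handel's interpolation method [11]. Section 5 combines the cone argument of [12] with a shortened form of the Bernstein step of [1].

We quote one inequality [13, Theorem 2.10].

**Bernstein's inequality.** *If $Y_1,\dots,Y_n$ are i.i.d. real random variables with $|Y_i|\le H$ and $\mathbb EY_i^2\le v$, then for every $\ell>0$,*

$$
\mathbb P\Bigl(\Bigl|\sum_i(Y_i-\mathbb EY_i)\Bigr|>\sqrt{2nv\ell}+H\ell/3\Bigr)\le2e^{-\ell}.
$$

## 3. Approximation from a lattice

Given $\psi_1,\dots,\psi_N\in[-1,1]^m$, define

$$
g(a)=\frac{\sum_j e^{\langle a,\psi_j\rangle}\psi_j}{\sum_j e^{\langle a,\psi_j\rangle}},\qquad a\in\mathbb R^m.
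$$

**Lemma 2.** *For every $f$ in the convex hull of the $\psi_j$, there are $b_1,b_2,\ldots\in\mathbb Z^m$ such that*

$$
\|g(2^{-k}b_k)-f\|_\infty\le2^{-k}\quad\text{for all }k,
\qquad
\sum_{k\ge1}4^{-k}\|b_k\|_1\le4\log N.
$$

*Proof.* Put

$$
\Phi(a)=\log\sum_je^{\langle a,\psi_j\rangle}-\langle a,f\rangle.
$$

Then $\Phi(0)=\log N$, and $\Phi\ge0$ because $\langle a,f\rangle\le\max_j\langle a,\psi_j\rangle$. Also $\nabla\Phi=g-f$. Each $\partial_i^2\Phi$ is the variance of a $[-1,1]$-valued random variable, so it is at most $1$.

Let $a_k=2^{-k}b_k$ attain the minimum

$$
V_k=\min_{a\in2^{-k}\mathbb Z^m}\bigl(\Phi(a)+2^{-k-1}\|a\|_1\bigr).
$$

The minimum exists since $\Phi\ge0$, and $0\le V_k\le\log N$.

Write $\gamma=2^{-k}$ and compare $a_k$ with its neighbours $a_k\pm\gamma e_i$. Taylor's formula gives

$$
0\le\pm\gamma\,\partial_i\Phi(a_k)+\frac{\gamma^2}2+\frac{\gamma^2}2.
$$

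Thus $|\partial_i\Phi(a_k)|\le\gamma$, which is the first claim.

The point $a_k$ also lies in the next lattice, where the penalty is halved. Hence

$$
V_{k+1}\le V_k-4^{-k-1}\|b_k\|_1.
$$

Summing over $k$ gives the second claim. ∎

## 4. A lower bound for the design

**Proposition 3.** *Let $0<\theta\le1$ and $\theta n\ge2^{14}\log(4p)\log(9/\theta)$. With probability at least $1-e^{-\theta n}$,*

$$
\|u\|_2^2\le\frac2n\|Xu\|_2^2+16\,\theta K^2\|u\|_1^2\qquad\text{for all }u\in\mathbb C^p.
$$

*Proof.* **Ghost sample.** Let $A$ have $2n$ independent rows distributed as $x^T/K$. Form a set $J$ by choosing one index from each pair $\{2i-1,2i\}$, using independent fair coins that are independent of $A$. We may take $X/K$ to consist of the rows of $A$ in $J$. The other rows form an independent copy of $X/K$. Define

$$
Z=\max_{\|u\|_1\le1}\Bigl(\sum_{i\notin J}|(Au)_i|^2-2\sum_{i\in J}|(Au)_i|^2\Bigr).
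$$

By (1),

$$
Z_0:=K^{-2}\max_{\|u\|_1\le1}\bigl(n\|u\|_2^2-2\|Xu\|_2^2\bigr)\le\mathbb E[Z\mid X].
$$

It suffices to prove

$$
\mathbb Ee^{3Z/16}\le e^{2\theta n}. \tag{4}
$$

Indeed, the inequalities of Jensen and Markov then give $\mathbb P(Z_0>16\theta n)\le e^{-\theta n}$, and the proposition follows by homogeneity.

**Approximation.** Identify $\mathbb C^{2n}$ with $\mathbb R^{4n}$. Let $g$ be the map of Section 3 for the $4p$ vectors $\pm A_j,\pm\mathrm iA_j$, where the $A_j$ are the columns of $A$. For $b\in\mathbb Z^{4n}$ put $h_{k,b}=\sqrt2\,g(2^{-k}b)\in\mathbb C^{2n}$.

If $f=Au$ with $\|u\|_1\le1$, then $|f_i|\le1$ for all $i$, and $f/\sqrt2$ lies in the convex hull of these $4p$ vectors. Lemma 2 therefore gives vectors $b_k$, depending on $f$, with

$$
\max_{i\le 2n}|(h_{k,b_k})_i-f_i|\le2^{1-k},\qquad\sum_k4^{-k}\|b_k\|_1\le4\log(4p). \tag{5}
$$

For $\tau\in(0,1]$, define the integer $k(\tau)$ by $32\le2^{k(\tau)}\tau<64$, and put

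$$
B_{\tau,b}=\bigl\{i:\ |(h_{k(\tau),b})_i|>17\tau/16\bigr\}.
$$

This family of sets depends on $A$, but not on $J$ or $u$.

**An exponential moment.** For $B\subseteq\{1,\dots,2n\}$ let

$$
D(B)=\tfrac14|B\setminus J|-\tfrac38|B\cap J|.
$$

For fixed $B$ we have $\mathbb E_Je^{D(B)}\le1$. Indeed, a pair that meets $B$ in zero, one or two points contributes the factor $1$, $\frac12(e^{1/4}+e^{-3/8})<1$ or $e^{-1/8}$, respectively. Consequently

$$
T_\tau=\sum_{b\in\mathbb Z^{4n}}(\theta/9)^{\|b\|_1}e^{D(B_{\tau,b})}
$$

satisfies

$$
\mathbb ET_\tau\le\Bigl(1+\frac{2\theta}{9-\theta}\Bigr)^{4n}\le e^{\theta n}. \tag{6}
$$

**Integration over levels.** Fix $f=Au$ with $\|u\|_1\le1$, and take $b=b_{k(\tau)}$ from (5). The approximation error is at most $\tau/16$, so

$$
\{i:|f_i|>9\tau/8\}\subseteq B_{\tau,b}\subseteq\{i:|f_i|>\tau\}.
$$

Keeping only the term of $T_\tau$ with this $b$, we obtain

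$$
\tfrac14\#\{i\notin J:|f_i|>9\tau/8\}-\tfrac38\#\{i\in J:|f_i|>\tau\}
\le\log T_\tau+\|b_{k(\tau)}\|_1\log\frac9\theta.
$$

Integrate against the probability measure $d\mu=2\tau\,d\tau$ on $(0,1]$. Since $\mu\{k(\tau)=k\}\le2^{12}4^{-k}$, the second bound in (5) gives

$$
\frac{16}{81}\sum_{i\notin J}|f_i|^2-\frac38\sum_{i\in J}|f_i|^2
\le\int\log T_\tau\,d\mu+2^{14}\log(4p)\log\frac9\theta.
$$

The right side does not depend on $u$, and $\frac{16}{81}\ge\frac3{16}$. By concavity of the logarithm and the hypothesis on $\theta n$,

$$
\frac3{16}Z\le\log\int T_\tau\,d\mu+\theta n.
$$

Exponentiating, taking expectations and using (6) proves (4). ∎

## 5. Proof of Theorem 1

Put $u=\hat\beta-\beta$. The definition of $\hat\beta^u$ gives

$$
\sqrt n(\hat\beta^u-\beta)=W+R,\qquad W=\frac{X^*\varepsilon}{\sqrt n},\qquad R=\sqrt n\,(I-\hat\Sigma)u.
$$

Given $X$, the vector $W$ has law $\mathcal{CN}(0,\sigma^2\hat\Sigma)$. It remains to bound $R$.

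**Step 1: two events for the first half of the data.** Apply Proposition 3 to $\tilde X$ with $\theta=1/(288K^2s)$. Its hypothesis follows from (2), for example with $C_0=2^{27}$. Except with probability $e^{-n/(288K^2s)}$,

$$
\|u\|_2^2\le\frac2n\|\tilde Xu\|_2^2+\frac{\|u\|_1^2}{18s}. \tag{7}
$$

Next let $w=\tilde X^*(\tilde y-\tilde X\beta)/n$. We claim that, except with probability $p^{-2}$,

$$
\|w\|_\infty\le\lambda/3. \tag{8}
$$

Put $d_j=\frac1n\sum_i|\tilde X_{ij}|^2$. Use Bernstein's inequality with $H=v=K^2$ and $\ell=\log(4p^3)$. Since $n\ge32K^2\ell$ by (2), it gives $\mathbb P(d_j>4/3)\le\frac12p^{-3}$.

Given $\tilde X$, the variable $w_j$ has law $\mathcal{CN}(0,\sigma^2d_j/n)$. So when $d_j\le4/3$,

$$
\mathbb P\bigl(|w_j|>\lambda/3\mid\tilde X\bigr)\le e^{-n\lambda^2/(12\sigma^2)}\le e^{-(4+10\log p)/3}\le\tfrac12p^{-3}.
$$

A union bound over $j$ proves the claim.

**Step 2: the LASSO error.** Assume (7) and (8), and let $S$ be the support of $\beta$. By optimality, $w-\tilde X^*\tilde Xu/n$ is a subgradient of $\lambda\|\cdot\|_1$ at $\hat\beta$. Therefore

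$$
\frac1n\|\tilde Xu\|_2^2\le\operatorname{Re}(w^*u)+\lambda\bigl(\|\beta\|_1-\|\hat\beta\|_1\bigr)
\le\frac\lambda3\|u\|_1+\lambda\bigl(2\|u_S\|_1-\|u\|_1\bigr).
$$

Normalize by setting

$$
q=\frac{\|\tilde Xu\|_2^2}{n\lambda^2s},\qquad r_1=\frac{\|u\|_1}{\lambda s},\qquad r_2=\frac{\|u\|_2}{\lambda\sqrt s}.
$$

Since $\|u_S\|_1\le\sqrt s\|u\|_2$, the last inequality and (7) give

$$
q+\tfrac23r_1\le2r_2,\qquad r_2^2\le2q+\tfrac1{18}r_1^2.
$$

The first gives $r_1\le3r_2$, so the second gives $r_2^2\le4q$. Hence $\frac23r_1\le2r_2-\frac14r_2^2\le4$, that is, $r_1\le6$. Then $r_2^2\le2q+\frac13r_1\le4r_2$. We have shown

$$
\|u\|_1\le6\lambda s,\qquad\|u\|_2\le4\lambda\sqrt s. \tag{9}
$$

**Step 3: the remainder.** Condition on a first half for which (9) holds. Then $u$ is fixed and the law of $X$ is unchanged. For fixed $j$, the variables $Y_i=\overline{X_{ij}}(Xu)_i$ are i.i.d. By (1) and (9),

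$$
\mathbb EY_i=u_j,\qquad|Y_i|\le K^2\|u\|_1\le6K^2\lambda s,\qquad
\mathbb E|Y_i|^2\le K^2\|u\|_2^2\le16K^2\lambda^2s. \tag{10}
$$

Moreover $R_j=-n^{-1/2}\sum_i(Y_i-\mathbb EY_i)$. Apply Bernstein's inequality with $\ell=L$ to the real and imaginary parts. Except with probability $4e^{-L}=\eta/p$,

$$
|R_j|\le\sqrt2\Bigl(\sqrt{32K^2\lambda^2sL}+\frac{2K^2\lambda sL}{\sqrt n}\Bigr)
\le8K\lambda\sqrt{sL}+\frac{3K^2\lambda sL}{\sqrt n}.
$$

Take a union bound over $j$ and add the two failure probabilities from Step 1. This proves Theorem 1. ∎

The confidence regions of [1, Theorems 1.1 and 5.1] follow at once.

**Corollary 4.** *Fix $K$ and $\alpha\in(0,1)$. Consider any sequence of problems satisfying (2), with $\lambda=2\lambda_0$, $p\to\infty$ and $s\log p/n\to0$. If $\hat\sigma/\sigma\to1$ in probability, then for any choice of coordinates $j$,*

$$
\mathbb P\Bigl(|\hat\beta_j^u-\beta_j|\le\hat\sigma\sqrt{\hat\Sigma_{jj}\log(1/\alpha)/n}\Bigr)\to1-\alpha.
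$$

Both conditions on $n$ hold if $n\ge C_Ks\log^2p$ for a suitable constant $C_K$.

*Proof.* The bounds (9) hold with probability tending to one. Conditionally on such a first half, (10) gives $\mathbb E|R_j|^2\le16K^2\lambda^2s=o(\sigma^2)$. Also $\hat\Sigma_{jj}$ has mean $1$ and variance at most $K^2/n$. By Slutsky's theorem, $\sqrt n(\hat\beta_j^u-\beta_j)/(\hat\sigma\hat\Sigma_{jj}^{1/2})$ converges in law to $G\sim\mathcal{CN}(0,1)$. Finally, $\mathbb P(|G|^2>\log(1/\alpha))=\alpha$. ∎

## Appendix. The sample splitting cannot be dropped

This appendix only justifies the reading of the theorem adopted in Section 1. The bias it exhibits is related to the one found by Bellec and Zhang [14] for $s\gg n^{2/3}$. It does not decide whether splitting is needed for the Fourier system itself.

**Proposition 5.** *There are designs satisfying (1), with $K=2$, $p=2n$ and $s\sim n^{3/4}$, and $s$-sparse signals, with the following property. Let $\sigma=1$ and $\lambda=2\lambda_0$, and compute $\hat\beta$ from $(X,y)$ itself. Then $R=\sqrt n(I-\hat\Sigma)(\hat\beta-\beta)$ satisfies*

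$$
\liminf_{n\to\infty}\mathbb P(\|R\|_\infty>1)>0.
$$

For these parameters the sample-size condition holds for large $n$, even with a squared logarithm. The bound and the failure probability in [1, Theorem 4.2], with $\delta$ fixed and $\eta=p^{-2}$, both tend to zero.

*Proof.* Take $s$ odd, index the coordinates by $0,\dots,p-1$, and let $S=\{1,\dots,s\}$ and $\beta=\mathbf 1_S$. Let the $\xi_j$ be independent random signs and put $\zeta=\sum_{j\in S}\xi_j$. Independently, let $(a,b)$ be uniform on the two points $\sqrt{2/5}\,(1,2)$ and $\sqrt{2/5}\,(2,-1)$. Set

$$
x_0=b\operatorname{sgn}\zeta,\qquad x_j=a\xi_j\quad(j\in S),\qquad x_j=\xi_j\quad(j>s).
$$

Since $\mathbb Ea^2=\mathbb Eb^2=1$ and $\mathbb Eab=0$, condition (1) holds. Note also that $\mathbb Ea^3b=-12/25$.

Put $M=\hat\Sigma_{SS}-I$ and $v=\hat\Sigma_{S0}$. We use the standard covariance estimate [15, Theorem 4.6.1]. For an isotropic vector in dimension $d\le n$ with subgaussian norm $O(1)$, it says that the sample covariance is within $C\sqrt{d/n}$ of $I$ in operator norm, with probability at least $1-2e^{-d}$. Applied to $(x_0,x_S)$, it gives

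$$
\|M\|,\ \|v\|_2\le C\sqrt{s/n} \tag{11}
$$

with probability at least $1-2e^{-s}$.

Let $Y=v^TM\mathbf 1$. Terms from distinct rows have mean zero, so

$$
\mathbb EY=\frac1n\mathbb E\bigl[x_0(\|x_S\|_2^2-1)\,x_S^T\mathbf 1\bigr]=-\frac{12s}{25n}\,\mathbb E|\zeta|.
$$

Thus $|\mathbb EY|\asymp s^{3/2}/n\asymp n^{1/8}$. On the event (11) we have $|Y|=O(n^{1/8})$, and $|Y|=O(s^2)$ always. Hence, for some $c>0$ and all large $n$,

$$
\mathbb P(|Y|\ge cn^{1/8})\ge c. \tag{12}
$$

Let $u=\hat\beta-\beta$ and $w=X^*\varepsilon/n$. Optimality gives $\hat\Sigma u=w-\lambda z$ with $z\in\partial\|\hat\beta\|_1$. Equivalently, $u+\lambda z=w+R/\sqrt n$. The events (8) and (11) have probability $1-o(1)$. Suppose that they hold and that $\|R\|_\infty\le1$.

Since $\lambda\sqrt n\ge4$, we get $\|u+\lambda z\|_\infty<\lambda$. For $j\notin S$ this forces $u_j=0$, since otherwise $|u_j+\lambda z_j|=|u_j|+\lambda$. For $j\in S$ it gives $|u_j|\le2\lambda=o(1)$, so $z_j=1+O(\lambda)$.

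Write $P=(I+M)^{-1}=I-M+M^2P$. Then $u_S=P(w_S-\lambda z_S)$ and $R_0=-\sqrt n\,v^Tu_S$. Therefore

$$
\frac{R_0}{\lambda\sqrt n}=-Y+v^T\mathbf 1+v^TM^2P\mathbf 1+v^TP(z_S-\mathbf 1)-\lambda^{-1}v^TPw_S.
$$

We bound the four terms after $-Y$.

- The first has second moment $O(s/n)=o(1)$.
- The second is $O(s^2/n^{3/2})=O(1)$ by (11).
- The third is $O(\lambda s/\sqrt n)=o(1)$ by (11).
- Given $X$, the fourth is a centered Gaussian with variance $v^TPv/(n\lambda^2)=o(1)$.

So, outside an event of probability $o(1)$, the bound $\|R\|_\infty\le1$ forces $|Y|=O(1)$. Together with (12), this proves the proposition. ∎
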